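\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Growth and fluctuations of random infinite Fibonacci sequences with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recursion $X_{n+1}=\sum_{i=0}^n\epsilon_{n,i}X_{n-i}$, $X_0=1$, with i.i.d.\ real or complex coefficients of an arbitrary non-degenerate law. We show that $n^{-1}\log|X_n|$ converges almost surely to a constant $\gamma\in(0,\infty]$, which is finite if and only if $\E(\log^+|\epsilon|)^2<\infty$. The same constant is the growth rate of the condition number of the associated random triangular matrix. We also show that $\log|X_n|$ obeys a central limit theorem on the scale $\sqrt n$ if and only if $\E(\log^+|\epsilon|)^3<\infty$, and that the limiting variance is then positive. The first result extends theorems of Viswanath and Trefethen (Gaussian coefficients) and of Goldsheid and Zeitouni (Bernoulli coefficients) to all laws.
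\end{abstract}

\section{Introduction}
Let $a_{ij}$, $1\le j<i$, and $d_i$, $i\ge1$, be independent complex random variables, the $a_{ij}$ of law $\mu$ and the $d_i$ of law $\nu$. Let $L$ be the infinite lower triangular matrix with $L_{ii}=d_i$ and $L_{ij}=-a_{ij}$. Write $L_n$ for its upper left $n\times n$ corner and $\kappa_n=\|L_n\|_\op\|L_n^{-1}\|_\op$ for the condition number of $L_n$. The equation $Lx=b$ is the recursion
\begin{equation}\label{eq-rec}
 d_nx_n=b_n+\sum_{j<n}a_{nj}x_j,\qquad n\ge1.
\end{equation}
When $d_n=1$ and $b=(1,0,\ldots)$, the variables $X_n=x_{n+1}$ form the random infinite Fibonacci sequence of the abstract.

Viswanath and Trefethen \cite{VT} treated Gaussian entries by exact computation. They found that $\kappa_n^{1/n}\to2$ a.s.\ if $\mu=\nu=N(0,1)$, and that the limit is $1.3056\ldots$ if the diagonal is set to $1$. They also raised the question of other laws, see \cite{ET,GZ}. The two-term recursion with random signs was analyzed by Viswanath \cite{V}. For the full recursion with symmetric random signs, Goldsheid and Zeitouni \cite{GZ} proved that $n^{-1}\log|X_n|$ converges a.s.\ to a positive constant, using a multiplicative ergodic theorem in Hilbert space \cite{GM,Ru}. For centered laws with a finite fourth moment, they obtained a positive but possibly random growth rate for the norm of $(X_0,\ldots,X_n)$. They left open, for such laws, whether this rate is deterministic and whether it governs $|X_n|$ itself.

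Our purpose is to settle these questions for all laws $\mu$, and to describe the fluctuations. Let $a$ and $d$ have laws $\mu$ and $\nu$. We assume throughout that
\begin{equation}\label{cond0}
 \mu\text{ is not a point mass},\qquad \P(d=0)=0,\qquad \E\big|\log|d|\big|<\infty.
\end{equation}
Call a deterministic sequence $b$ \emph{admissible} if $b\ne0$ and $\limsup n^{-1}\log|b_n|\le0$, and put $\hat x_n=(x_1,\ldots,x_n)$. Here are our main results.

\begin{theorem}\label{thm-1}
There is a deterministic $\gamma=\gamma(\mu,\nu)\in(0,\infty]$ such that, for each admissible $b$, almost surely
\[
 \lim_{n\to\infty}\frac{\log|x_n|}{n}=\lim_{n\to\infty}\frac{\log\|\hat x_n\|}{n}
 =\lim_{n\to\infty}\frac{\log\|L_n^{-1}\|_\op}{n}=\lim_{n\to\infty}\frac{\log\kappa_n}{n}=\gamma.
\]
Moreover, $\gamma<\infty$ if and only if $\E(\log^+|a|)^2<\infty$.
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose that $\gamma<\infty$ and $\E\log^2|d|<\infty$. Let $\ell_n$ stand either for $\log|x_n|$, with $b$ admissible, or for $\log\|L_n^{-1}\|_\op$.
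\begin{itemize}
\item[(a)] If $\E(\log^+|a|)^3<\infty$, there is $\sigma=\sigma(\mu,\nu)\in(0,\infty)$ such that $(\ell_n-n\gamma)/\sqrt n$ converges in law to $N(0,\sigma^2)$.
\item[(b)] If $\E(\log^+|a|)^3=\infty$, then $(\ell_n-m_n)/\sqrt n$ is not tight for any deterministic sequence $m_n$.
\end{itemize}
\end{theorem}

Theorem \ref{thm-2}, and the assertion on $\kappa_n$ in Theorem \ref{thm-1}, appear to be new even for random signs. We do not evaluate $\gamma$ or $\sigma$. For random signs, the simulations of \cite{ET} indicate that $e^\gamma\approx1.3272$.

\begin{remark}
The assumptions in \eqref{cond0} cannot be dropped. If $\mu$ is the point mass at $\alpha$, $d=1$ and $b=(1,0,\ldots)$, then $x_n=\alpha(1+\alpha)^{n-2}$ for $n\ge2$, which may decay. If $\E|\log|d||=\infty$, then $\log\kappa_n\ge|\log|d_n/d_1||$ gives $\limsup n^{-1}\log\kappa_n=\infty$, whatever $\mu$ is. We also note that Theorem \ref{thm-2}(a) extends to $\log\kappa_n$ when $\E(\log^+|a|)^4<\infty$, since then $n^{-1/2}\log\|L_n\|_\op\to0$ in probability.
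\end{remark}

\begin{remark}
Let $\mu$ be centered with finite variance and $d=1$. As in \cite{GZ}, one can start the recursion from an infinite past $(X_0,X_{-1},\ldots)\in\ell_2\setminus\{0\}$. This past contributes to \eqref{eq-rec} terms $b_n$ that are i.i.d., square integrable, not a.s.\ zero, and independent of $L$. Such a $b$ is a.s.\ admissible. Hence both theorems hold for every nonzero initial condition in $\ell_2$, with the same constants.
\end{remark}

\begin{remark}
The entries of $L^{-1}$ are sums over increasing paths, so our model is a signed counterpart of long-range last-passage percolation on the line. For that model, Foss, Martin and Schmidt \cite{FMS} identified the second and third moments of the weights as the conditions for the law of large numbers and for the central limit theorem. Their proofs use a regeneration structure of maximal paths. Ours is different, and must deal with cancellations.
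\end{remark}

\subsection{Notation and conventions}
Intervals are finite intervals of positive integers. For an interval $I$, let $L_I$ be the $I\times I$ block of $L$, and let $G_I=L_I^{-1}$, which is also the $I\times I$ block of $L^{-1}$. The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the Hilbert--Schmidt norm for matrices, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. Set
\[
 H(I)=(1+\|G_I\|^2)^{1/2},\qquad N(I)=\log H(I),\qquad N_n=N([1,n]),
\]
with $N(\emptyset)=0$. Then $N$ is nonnegative and increasing in $I$, it is independent on disjoint intervals, and the law of $N(I)$ depends only on $|I|$.

Reflecting $L_I$ in its antidiagonal preserves its law, commutes with inversion, and turns last rows into first columns. We use this symmetry under the name \emph{reflection}.

We write $V=\log^+|a|$ and $V_{kl}=\log^+|a_{kl}|$, and $\F_n$ is the $\sigma$-algebra generated by $L_n$. The positive constants $c,C$ depend only on $\mu,\nu$ and may change at each occurrence. For $p\in\{1,2\}$ we refer to the condition
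\begin{equation}\tag{M$_p$}
 \E V^{p+1}<\infty,\qquad \E\big|\log|d|\big|^p<\infty.
\end{equation}

\subsection{A bird's eye view of the proofs}
We use no multiplicative ergodic theory. If the interval $J$ immediately follows $I$, and $B=(a_{kl})_{k\in J,\,l\in I}$, then
\begin{equation}\label{eq-block}
 G_{I\cup J}=\begin{pmatrix}G_I&0\\ G_JBG_I&G_J\end{pmatrix}.
\end{equation}
The three matrices $G_I,B,G_J$ are independent. The weight of $G_I$ sits in its last few rows and that of $G_J$ in its first few columns, so only a corner of $B$ matters. Since $B$ has i.i.d.\ entries, cancellations in $G_JBG_I$ are unlikely. Thus $N(I\cup J)-N(I)-N(J)$ is of order one, however long the intervals are.

Section \ref{sec-anti} contains the anti-concentration estimates, and Section \ref{sec-glue} proves this approximate additivity. Cutting $[1,n]$ dyadically then reduces both limit theorems to sums of i.i.d.\ variables (Sections \ref{sec-thm1} and \ref{sec-thm2}). The positivity of $\sigma$ is proved in the appendix.

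Two ideas are taken from \cite{GZ}: the use of the Paley--Zygmund inequality to get growth at each step, and the use of Littlewood--Offord bounds to pass from the norm to a single term (credited there to Rudelson). Dyadic cutting is a familiar way to prove central limit theorems, see e.g.\ \cite{LG}. The proof of Theorem \ref{thm-2}(b) follows the perturbation method of Chatterjee \cite{Ch}.

\section{Proofs}
\subsection{Anti-concentration and growth}\label{sec-anti}
No moment of $\mu$ is needed in this subsection. Let $w=(a'-a'')/2$, where $a',a''$ are independent with law $\mu$.

\begin{lemma}\label{lem-anti}
There is $\Lambda>1$ such that the following holds. Let $z,z_1,\ldots,z_q$ be vectors in a complex Hilbert space, let $a_j$ be i.i.d.\ of law $\mu$, and put $S=z+\sum_ja_jz_j$.
\begin{itemize}
\item[(a)] $\P(\|S\|^2\ge c\sum_j\|z_j\|^2)\ge c$.
\item[(b)] If $\|z_{j+1}\|\ge\Lambda\|z_j\|$ for all $j<q$, then $\P(\|S\|<c\|z_1\|)\le e^{-cq}$.
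\item[(c)] If $\|z_j\|\ge1$ for all $j$, then $\P(\|S\|\ge y)\ge\frac14\min\{1,q\P(|w|\ge y)\}$ for all $y>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Realize $a_j$ as $(a_j'+a_j'')/2+\varepsilon_jw_j$, where $w_j=(a_j'-a_j'')/2$ and the $\varepsilon_j$ are independent fair signs. Given the pairs $(a_j',a_j'')$, we have $S=z'+\sum\varepsilon_jw_jz_j$ with $z'$ fixed. Choose $0<\rho_1\le\rho_2$ with $\pi_0=\P(\rho_1\le|w|\le\rho_2)>0$, and call $j$ active if $\rho_1\le|w_j|\le\rho_2$.

(a) The fraction of $\sum\|z_j\|^2$ carried by active indices has mean $\pi_0$, so it is at least $\pi_0/2$ with probability at least $\pi_0/2$. Averaging over the signs gives $\E_\varepsilon\|S\|^2=\|z'\|^2+\sum|w_j|^2\|z_j\|^2$ and $\E_\varepsilon\|S\|^4\le3(\E_\varepsilon\|S\|^2)^2$. By the Paley--Zygmund inequality, $\|S\|^2\ge\frac12\E_\varepsilon\|S\|^2$ with conditional probability at least $1/12$.

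(b) Take $\Lambda=1+2\rho_2/\rho_1$ and fix also the inactive signs. If two choices of the active signs last differ at $j$, the two values of $S$ are at distance at least
\[
 2\rho_1\|z_j\|-2\rho_2\sum_{i<j}\|z_i\|\ge\rho_1\|z_j\|\ge\rho_1\|z_1\|.
\]
So at most one choice gives $\|S\|<\rho_1\|z_1\|/2$. This event therefore has probability at most $\E\,2^{-\#\{\text{active }j\}}=(1-\pi_0/2)^q$.

(c) If some $|w_j|\ge y$, then for any values of the other signs, one of the two values of $\varepsilon_j$ gives $\|S\|\ge y$. Now use $1-(1-\pi)^q\ge\frac12\min\{1,q\pi\}$ for $\pi\in[0,1]$.
\end{proof}

We apply this in two settings.
\begin{itemize}
\item[(i)] Fix $n_0\ge0$. Let $h_n=H((n_0,n])$, and let $r_n$ be the norm of the last row of $G_{(n_0,n]}$.
\item[(ii)] Let $n_0$ be the first index with $b_{n_0}\ne0$. Let $h_n=\|\hat x_n\|$ and $r_n=|x_n|$.
\end{itemize}
In both, $h_{n_0}>0$ and $h_n^2=h_{n-1}^2+r_n^2$ for $n>n_0$.

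\begin{lemma}\label{lem-grow}
There is $\delta>0$ such that, in both settings, calling $n>n_0$ \emph{good} if $r_n\ge\delta h_{n-1}$, we have $\P(n\text{ is good}\mid\F_{n-1})\ge\delta$. Further, for $1\le q\le n-n_0$:
\begin{itemize}
\item[(a)] $\E(h_{n-q}/h_n)\le e^{-cq}$.
\item[(b)] With probability at least $1-Ce^{-cq}$, there are at least $cq$ indices $l_1<l_2<\cdots$ in $(n-q,n]$ with $r_{l_1}\ge\delta h_{n-q}$ and $r_{l_{j+1}}\ge\Lambda r_{l_j}$.
\item[(c)] $\P(|d_n|r_n<ch_{n-q})\le Ce^{-cq}$.
\end{itemize}
\end{lemma}
\begin{proof}
In setting (i), the rows $g_l$ of $G_{(n_0,n]}$ satisfy
\begin{equation}\label{eq-rows}
 d_ng_n=e_n+\sum_{n_0<l<n}a_{nl}g_l,\qquad \sum_{n_0<l<n}\|g_l\|^2=h_{n-1}^2-1,
\end{equation}
and the coordinate vector $e_n$ is orthogonal to these $g_l$. Apply Lemma \ref{lem-anti}(a) to the sum in \eqref{eq-rows}, or to \eqref{eq-rec} in setting (ii). We get $\P(|d_n|r_n\ge ch_{n-1}\mid\F_{n-1})\ge c$. Fix $d_*$ with $\P(|d|\le d_*)\ge1/2$. Since $d_n$ is independent of $\F_{n-1}$ and of the $a_{nl}$, which determine $|d_n|r_n$, the first claim follows.

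At a good time $h_n\ge(1+\delta^2)^{1/2}h_{n-1}$. Hence $\E(h_{n-1}/h_n\mid\F_{n-1})\le e^{-c}$, which gives (a).

The number $U$ of good times in $(n-q,n]$ satisfies $\E2^{-U}\le(1-\delta/2)^q$, so $\P(U<\delta q/2)\le e^{-cq}$. If $l<l'$ are good and there are $i$ good times between them, then $r_{l'}\ge\delta(1+\delta^2)^{i/2}h_l\ge\Lambda r_l$, once $i$ exceeds a constant. Keeping every $(i+1)$-st good time proves (b).

For (c), use (b) in the window $(n-q,n-1]$. Then apply Lemma \ref{lem-anti}(b) to the variables $a_{nl_j}$ in \eqref{eq-rows} or \eqref{eq-rec}, conditionally on $\F_{n-1}$ and on the other $a_{nl}$.
\end{proof}

\subsection{Gluing two intervals}\label{sec-glue}
Let $I,J$ be nonempty intervals with $\max I=t$ and $\min J=t+1$. Define
\[
 \Delta=\Delta(I,J)=N(I\cup J)-N(I)-N(J),
\]
and let $\Delta=0$ if one of the intervals is empty. All bounds in this subsection are uniform in $I$ and $J$.

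Let $u_lH(I)$ be the norm of row $l$ of $G_I$, and let $v_kH(J)$ be the norm of column $k$ of $G_J$. Thus $u_l,v_k\le1$. By \eqref{eq-block},
\[
 H(I\cup J)^2=H(I)^2+H(J)^2-1+\|G_JBG_I\|^2.
\]
Since $H(I)^2+H(J)^2-1\le H(I)^2H(J)^2$, we obtain
\begin{equation}\label{eq-sandwich}
 \max\left\{\frac1{H(I)},\frac1{H(J)},\frac{\|G_JBG_I\|}{H(I)H(J)}\right\}
 \le e^\Delta\le1+\sum_{k\in J,\,l\in I}|a_{kl}|u_lv_k.
\end{equation}

We start with the upper bound. We have $u_l\le H(I\cap[1,l])/H(I)$. By Lemma \ref{lem-grow}(a) and reflection, there is a constant $\beta>0$ with $\E u_l\le e^{-2\beta(t-l)}$ and $\E v_k\le e^{-2\beta(k-t-1)}$. Set
\begin{gather*}
 \xi=\xi(I)=1+\sum_{l\in I}u_le^{\beta(t-l)},\qquad
 \eta=\eta(J)=1+\sum_{k\in J}v_ke^{\beta(k-t-1)},\\
 W=\max_{k\in J,\,l\in I}\big(V_{kl}-\beta(k-l-1)\big)^+.
\end{gather*}
These three variables are functions of $L_I$, $L_J$ and $B$ respectively, and
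\begin{equation}\label{eq-upper}
 \Delta^+\le\log(\xi\eta)+W,\qquad \E(\xi\eta)\le C.
\end{equation}
Put $\phi_p(s)=\E((V-\beta s)^+)^p$ for $s\ge0$. Then $\sum_s\phi_p(s)<\infty$ under (M$_p$), and $\sum_s(s+1)\phi_1(s)<\infty$ under (M$_2$). At most $s+1$ pairs $(k,l)$ have $k-l-1=s$, so
\begin{equation}\label{eq-W}
 \E W^p\le\sum_{s<|I|+|J|}(s+1)\phi_p(s),\qquad
 \P(W>y)\le\sum_{s\ge0}(s+1)\P(V>y+\beta s).
\end{equation}
In particular, $W$ is uniformly tight under (M$_1$), and $\E W\le C$ under (M$_2$).

For the lower bound we need the growth over the $q$ steps nearest to the cut:
\[
 T_q(I)=N(I)-N(I\cap[1,t-q]),\qquad T_q'(J)=N(J)-N(J\cap(t+q,\infty)).
\]

\begin{lemma}\label{lem-lower}
For all $q\ge1$,
\begin{align}
 \P\Big(\Delta^->T_q(I)+\log\big(1+\textstyle\sum_kv_k\big)+C\ \Big|\ L_J\Big)&\le Ce^{-cq},\label{eq-low1}\\
 \P\Big(\Delta^->T_q'(J)+\log\big(1+\textstyle\sum_lu_l\big)+C\ \Big|\ L_I\Big)&\le Ce^{-cq}.\label{eq-low2}
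\end{align}
Under {\rm(M$_p$)}, $p\in\{1,2\}$, we also have
\begin{equation}\label{eq-mom}
 \|T_q(I)\|_p+\|T'_q(J)\|_p\le Cq,\qquad\|\Delta^-\|_{3p/2}\le C.
\end{equation}
All these bounds remain true, with uniform constants, if one entry of $B$ is replaced by an arbitrary complex number.
\end{lemma}
\begin{proof}
By reflection, \eqref{eq-low2} follows from \eqref{eq-low1}. By \eqref{eq-sandwich}, $\Delta^-\le\min\{N(I),N(J)\}$, which proves \eqref{eq-low1} if $q\ge|I|$ or $H(J)^2\le2$. Otherwise $\sum v_k^2\ge1/2$, so there is an index $k_0$, determined by $L_J$, with $v_{k_0}\ge(2\sum v_k)^{-1}$. Write
\[
 G_JBG_I=z+\sum_{l\in I}a_{k_0l}z_l,\qquad z_l=(G_Je_{k_0})(e_l^TG_I),
\]
where $z$ does not involve row $k_0$ of $B$. In setting (i) for the interval $I$, we have $\|z_l\|=v_{k_0}H(J)r_l$. Lemma \ref{lem-grow}(b) selects at least $cq$ indices $l_j$ as a function of $L_I$. Apply Lemma \ref{lem-anti}(b) to the $a_{k_0l_j}$, conditionally on all other entries. Outside an event of conditional probability $Ce^{-cq}$, this gives
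\[
 \|G_JBG_I\|\ge c\,v_{k_0}H(J)H(I)e^{-T_q(I)},
\]
and \eqref{eq-low1} follows from \eqref{eq-sandwich}. If one entry of $B$ is fixed, we discard at most one of the $l_j$.

Assume now (M$_p$). We have $0\le T_1(I)=N(\{t\})+\Delta(I\setminus\{t\},\{t\})$. For this pair of intervals each value of $k-l-1$ occurs at most once, so $\E W^p\le\sum_s\phi_p(s)$. By \eqref{eq-upper}, $\|T_1(I)\|_p\le C$. Summing and reflecting gives the first bound in \eqref{eq-mom}.

Let $S_q=\min\{T_q(I),T_q'(J)\}$. By independence,
\[
 \E S_q^{2p}\le\E T_q(I)^p\,\E T_q'(J)^p\le Cq^{2p}.
\]
By \eqref{eq-low1} and \eqref{eq-low2}, $\P(\Delta^->S_q+\log(\xi\eta)+C)\le Ce^{-cq}$. Hence, for $y\ge C$,
\[
 \P(\Delta^->3y)\le Ce^{-cq}+C(q/y)^{2p}+Ce^{-y}.
\]
With $q=\lceil y^{1/8}\rceil$ this is at most $Cy^{-7p/4}$, which gives the second bound.
\end{proof}

Combining \eqref{eq-upper} and \eqref{eq-mom}, we have under (M$_p$)
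\begin{equation}\label{eq-Y}
 |\Delta|\le Y+W,\qquad Y:=\Delta^-+\log(\xi\eta),\qquad\|Y\|_{3p/2}\le C.
\end{equation}

\subsection{Proof of Theorem \ref{thm-1}}\label{sec-thm1}
\subsubsection{The norm of the inverse}
From now on, $m$ and $M$ denote powers of $2$. For fixed $n$, a \emph{junction of scale $M$} is a pair
\[
 I=(2jM,(2j+1)M],\qquad J=((2j+1)M,(2j+2)M]\cap[1,n],
\]
with $j\ge0$ and $J\ne\emptyset$. There are at most $n/M$ of these, and the intervals $I\cup J$ are disjoint. Telescoping gives
\begin{equation}\label{eq-dyadic}
 N_n=\sum_{j\ge0}N\big((jm,(j+1)m]\cap[1,n]\big)+\sum\nolimits^*\Delta(I,J),
\end{equation}
where $\sum^*$ runs over all junctions of scales $M\ge m$.

\begin{lemma}\label{lem-lln}
Under {\rm(M$_1$)}, $N_n/n$ converges a.s.\ to a constant $\gamma\in(0,\infty)$.
\end{lemma}
\begin{proof}
Fix $m$. By \eqref{eq-mom}, $N_m$ is integrable, so the first sum in \eqref{eq-dyadic}, divided by $n$, converges a.s.\ to $\E N_m/m$. We bound the second sum using \eqref{eq-Y}.

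We have $\E\sum^*Y\le Cn/m$. At each scale the variables $Y$ are independent. Recall the von Bahr--Esseen inequality \cite{BE}: $\E|\sum Z_i|^\theta\le2\sum\E|Z_i|^\theta$ for independent centered $Z_i$ and $1\le\theta\le2$. It yields
\[
 \Big\|\sum\nolimits^*(Y-\E Y)\Big\|_{3/2}\le C\sum_{M\ge m}(n/M)^{2/3}\le Cn^{2/3}.
\]
By the Markov inequality and the Borel--Cantelli lemma, $\limsup n^{-1}\sum^*Y\le C/m$ a.s.\ along the sequence of cubes $n=i^3$.

An entry $a_{kl}$ belongs to the matrix $B$ of at most one junction in $\sum^*$, and only if $k$ and $l$ lie in different blocks $(jm,(j+1)m]$. Extend the array $(a_{kl})$ to $l\le0$ by independent copies. Then
\[
 \sum\nolimits^*W\le\sum_{0\le j<n/m}\ \sum_{jm<k\le(j+1)m}\ \sum_{l\le jm}\big(V_{kl}-\beta(k-l-1)\big)^+.
\]
The terms of the outer sum are i.i.d., with mean $\sum_s\min\{s+1,m\}\phi_1(s)=:m\epsilon_m$. By dominated convergence, $\epsilon_m\to0$.

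Thus $\limsup|N_n/n-\E N_m/m|\le C/m+\epsilon_m$ a.s.\ along the cubes. It follows that $\E N_m/m$ is a Cauchy sequence, and that $N_n/n$ converges along the cubes to its limit $\gamma$. Since $N_n$ is increasing, the whole sequence converges. Finally, $\E e^{-N_n}\le e^{-cn}$ by Lemma \ref{lem-grow}(a), so $\gamma>0$.
\end{proof}

\subsubsection{From the inverse to the solution}
\begin{lemma}\label{lem-compare}
Assume {\rm(M$_1$)} and let $\ell_n$ be $\log|x_n|$, with $b$ admissible, or $\log\|L_n^{-1}\|_\op$. Then $(\ell_n-N_n)/n\to0$ a.s., and $(\ell_n-N_n)/\sqrt n\to0$ in probability.
\end{lemma}
\begin{proof}
For the operator norm, this follows from $N_n\to\infty$ and $n^{-1/2}\|L_n^{-1}\|\le\|L_n^{-1}\|_\op\le\|L_n^{-1}\|$.

For the solution, note that $|x_n|\le\sum_{j\le n}|b_j|H([j,n])$. Lemma \ref{lem-grow}(a) and reflection give $\E(|x_n|e^{-N_n})\le\sum_j|b_j|e^{-c(j-1)}<\infty$. So a.s.\ $\log|x_n|\le N_n+2\log n$ for all large $n$.

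For the lower bound, put $q=\lceil\log^2n\rceil$, $I=[1,q]$ and $J=(q,n-q]$. The restriction of $x$ to $J$ is
\[
 x_J=G_Jb_J+\sum_{k\in J,\,l\in I}a_{kl}\,x_l\,G_Je_k.
\]
Let $k_0$ be the index of a column of $G_J$ of largest norm. Use Lemma \ref{lem-grow}(b) in setting (ii) for the window $(n_0,q]$, and then Lemma \ref{lem-anti}(b) for row $k_0$ of $B$. Outside an event of probability $Ce^{-c(q-n_0)}$, we get $\|x_J\|\ge ch_{n_0}\|G_J\|/\sqrt n$. By parts (a) and (c) of Lemma \ref{lem-grow}, outside an event of probability $Ce^{-cq}$ we also have $H(J)\le2\|G_J\|$ and
\begin{equation}\label{eq-last}
 |d_nx_n|\ge c\|\hat x_{n-q}\|.
\end{equation}
These probabilities are summable in $n$, so a.s.\ $|d_nx_n|\ge H(J)/n$ for all large $n$. With \eqref{eq-upper} for the pair $I,J$, this gives
\[
 N_n-\log|x_n|\le(N_n-N_{n-q})+N_q+\log(\xi\eta)+W+\log|d_n|+\log n.
\]

Each term on the right is a.s.\ $o(n)$. For the first two, use Lemma \ref{lem-lln}. For $\log(\xi\eta)$ and $\log|d_n|$, use \eqref{eq-upper}, \eqref{cond0} and the Borel--Cantelli lemma. For $W$, note that $\sum_kk\P(V>\epsilon k)<\infty$ for all $\epsilon>0$, so that
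\begin{equation}\label{eq-max}
 \max_{l<k\le n}V_{kl}=o(n)\quad\text{a.s.}
\end{equation}
Each term is also tight after division by $q$, by \eqref{eq-mom}, \eqref{eq-upper} and \eqref{eq-W}. This proves both claims.
\end{proof}

Suppose that $\E V^2<\infty$. Lemmas \ref{lem-lln} and \ref{lem-compare} give the first and third limits in Theorem \ref{thm-1}. The second follows from the first because $\gamma>0$. The fourth follows from $|d_1|\le\|L_n\|_\op\le n\max_{i,j\le n}|L_{ij}|$, together with \eqref{eq-max} and \eqref{cond0}.

\subsubsection{The case of an infinite exponent}
\begin{lemma}\label{lem-inf}
If $\E V^2=\infty$ and $b\ne0$, then $n^{-1}\log\|\hat x_n\|\to\infty$ a.s.
\end{lemma}
\begin{proof}
We work in setting (ii), with $R_n=\log h_n$. Fix $K\ge1$ and put $K'=4K/\delta$. For an integer $q\ge1$, say that $n>n_0+q$ is \emph{$q$-regular} if
\begin{itemize}
\item the window $[n-q,n-1]$ contains at least $\delta q/2$ good times, and
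\item $R_{n-1}-R_{n-q-1}\le K'q$.
\end{itemize}
This event belongs to $\F_{n-1}$. On it, each good $l$ in the window has $|x_l|\ge\delta e^{-K'q}h_{n-1}$. Apply Lemma \ref{lem-anti}(c) to \eqref{eq-rec}, and require also that $|d_n|\le d_*$. We find that, for $q$-regular $n$,
\[
 \P(R_n-R_{n-1}\ge q\mid\F_{n-1})\ge\pi_q:=c\min\big\{1,\ q\,\P\big(|w|\ge d_*\delta^{-1}e^{(K'+1)q}\big)\big\}.
\]
Since $\E V^2=\infty$ implies $\E(\log^+|w|)^2=\infty$, we have $\sum_q\pi_q=\infty$.

By the strong law for bounded martingale differences, the following holds a.s. The good times have lower density at least $\delta$. Also, for every $q$,
\begin{equation}\label{eq-count}
 \#\{n\le k:R_n-R_{n-1}\ge q\}\ge\pi_q\,\#\{q\text{-regular }n\le k\}-o(k).
\end{equation}
Fix such an outcome, and suppose that $R_k\le Kk$ for infinitely many $k$. Let $k\to\infty$ along these values, with $q$ fixed.

The numbers of good times in the windows of all $n\le k$ add up to at least $(\delta-o(1))qk$, and each is at most $q$. So at least $(\delta/2-o(1))k$ indices $n\le k$ meet the first requirement. The nonnegative increments $R_{n-1}-R_{n-q-1}$ add up to at most $q(R_k-R_{n_0})$. So at most $(\delta/4+o(1))k$ indices fail the second. Hence at least $(\delta/4-o(1))k$ indices are $q$-regular.

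Summing \eqref{eq-count} over $q\le Q$ now gives
\[
 R_k-R_{n_0}\ge\Big(\frac\delta4\sum_{q\le Q}\pi_q-o(1)\Big)k.
\]
For large $Q$ this contradicts $R_k\le Kk$. As $K$ is arbitrary, the lemma follows.
\end{proof}

The bound \eqref{eq-last} used no moment of $\mu$, and it holds a.s.\ for all large $n$. So Lemma \ref{lem-inf} gives $n^{-1}\log|x_n|\to\infty$. Taking $b=e_1$, we have $\|L_n^{-1}\|_\op\ge\|\hat x_n\|$ and $\kappa_n\ge|d_1|\|\hat x_n\|$. Thus all four limits are infinite when $\E V^2=\infty$, and Theorem \ref{thm-1} is proved.\qed

\subsection{Proof of Theorem \ref{thm-2}}\label{sec-thm2}
By Lemma \ref{lem-compare}, it is enough to prove the theorem with $N_n$ in place of $\ell_n$.

\subsubsection{The Gaussian limit}
Assume (M$_2$). For each junction in \eqref{eq-dyadic}, put $\bar\Delta=\E(\Delta\mid L_I,L_J)$. Since $W$ is independent of $(L_I,L_J)$ and $\E W\le C$, \eqref{eq-Y} gives $\|\bar\Delta\|_2\le C$. By independence at each scale,
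\[
 \Big\|\sum\nolimits^*(\bar\Delta-\E\Delta)\Big\|_2\le C\sum_{M\ge m}\sqrt{n/M}\le C\sqrt{n/m}.
\]
The variables $\Delta-\bar\Delta$ are orthogonal across all junctions and all scales. Indeed, two junctions either occupy disjoint intervals, or one lies inside the interval $I$ or $J$ of the other. Using \eqref{eq-Y} and \eqref{eq-W}, we get
\begin{align*}
 \frac1n\Big\|\sum\nolimits^*(\Delta-\bar\Delta)\Big\|_2^2
 &\le\sum_{M\ge m}\frac CM\Big(1+\sum_{s<2M}(s+1)\phi_2(s)\Big)\\
 &\le\frac Cm+C\sum_{s\ge0}\phi_2(s)\min\Big\{1,\frac{s+1}m\Big\}.
\end{align*}
The last expression tends to $0$ as $m\to\infty$. The incomplete block in \eqref{eq-dyadic} has $L^2$ norm at most $Cm$. Hence $N_n-\E N_n$ differs from a sum of $\lfloor n/m\rfloor$ independent copies of $N_m-\E N_m$ by an error of $L^2$ norm at most $\theta_m\sqrt n+Cm$, where $\theta_m\to0$.

It follows first that $\Var(N_n)/n$ converges to a finite limit $\sigma^2$. Next, apply the classical central limit theorem with $m$ fixed, and let $m\to\infty$. This shows that $(N_n-\E N_n)/\sqrt n$ converges in law to $N(0,\sigma^2)$.

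It remains to identify the centering. Lemma \ref{lem-lln} and the variance bound give $\E N_n/n\to\gamma$. Since $\E|\Delta|\le C$, we have $|\E N_{2n}-2\E N_n|\le C$. Iterating gives $|2^{-j}\E N_{2^jn}-\E N_n|\le C$ for all $j$, and so
\begin{equation}\label{eq-mean}
 |\E N_n-n\gamma|\le C.
\end{equation}
This proves part (a), except for the inequality $\sigma>0$, which is proved in Appendix \ref{app}.

\subsubsection{Necessity of the third moment}
We first show that inserting a large entry close to the diagonal increases $N_n$. Given $l<k\le n$ and $\alpha\in\mathbb C$, let $N_n^\alpha$ be the value of $N_n$ after $a_{kl}$ is replaced by $\alpha$.

\begin{lemma}\label{lem-insert}
Assume {\rm(M$_1$)}. For each $\epsilon>0$ there is $K\ge1$ such that, whenever $l<k\le n$ and $y:=\log|\alpha|\ge K(k-l)$,
\[
 \big\|\big(y/2-(N_n^\alpha-N_n)\big)^+\big\|_{5/4}\le\epsilon y.
\]
\end{lemma}
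\begin{proof}
Take $I=[1,l]$ and $J=(l,n]$, so that $a_{kl}$ is an entry of $B$. Let $\Delta^\alpha$ be the value of $\Delta$ after the replacement. Then $N_n^\alpha-N_n=\Delta^\alpha-\Delta$. By \eqref{eq-block}, the replacement changes $G_{[1,n]}$ by a matrix of norm $|\alpha-a_{kl}|u_lv_kH(I)H(J)$. Hence
\begin{equation}\label{eq-tri}
 e^\Delta\le e^{\Delta^\alpha}+|\alpha-a_{kl}|,\qquad e^{\Delta^\alpha}\ge|\alpha-a_{kl}|u_lv_k-e^\Delta.
\end{equation}
The first inequality gives $\Delta-\Delta^\alpha\le\log3+y+V_{kl}+(\Delta^\alpha)^-$. By Lemma \ref{lem-lower}, the variable $Z=y^{-1}(y/2-\Delta^\alpha+\Delta)^+$ satisfies $\|Z\|_{3/2}\le C$. By H\"older's inequality, it suffices to show that $\P(Z>0)\to0$ uniformly as $K\to\infty$.

Put $\Xi=\Delta^++V_{kl}-\log u_l-\log v_k$, a sum of four nonnegative terms. We claim that $\Xi/(k-l)$ is tight, uniformly in $l,k,n$. For $\Delta^+$, use \eqref{eq-upper} and \eqref{eq-W}. For $u_l$, Lemma \ref{lem-grow}(c) gives
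\[
 \P\big(-\log u_l>T_q(I)+\log|d_l|+C\big)\le Ce^{-cq}\qquad\text{for }q\le l.
\]
The same bound holds for $q>l$, because $|d_l|r_l\ge1$ by \eqref{eq-rows}. So $-\log u_l$ is tight, by \eqref{eq-mom}. Finally, $-\log v_k$ is the sum of $N(J)-N([k,n])$, whose mean is at most $C(k-l)$, and of the reflected analogue of $-\log u_l$ for the interval $[k,n]$. This proves the claim.

Thus $\P(\Xi>y/4)\to0$ uniformly as $K\to\infty$. When $\Xi\le y/4$ and $K$ is large, the second inequality in \eqref{eq-tri} gives
\[
 e^{\Delta^\alpha-\Delta}\ge(e^y-e^{y/4})e^{-y/4}-1\ge e^{y/2},
\]
that is, $Z=0$.
\end{proof}

Now assume (M$_1$) and $\E V^3=\infty$. Fix $K$ from Lemma \ref{lem-insert} with $\epsilon=1/40$. For a large $\tau$ and $s\ge1$, set
\[
 g_s(\alpha)=\log|\alpha|\,\mathbf 1_{\{Ks\le\log|\alpha|\le\tau\}},\qquad
 \Sigma^2=\sum_{s\ge1}\E g_s(a)^2=\E\big(V^2\lfloor V/K\rfloor;\,V\le\tau\big).
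\]
Then $\Sigma\to\infty$ as $\tau\to\infty$. Keep $\tau$ fixed, put $\lambda=1/(4\Sigma\sqrt n)$, and let $n$ be so large that $\lambda\tau\le1$.

Visit the positions $(k,l)$, $l<k\le n$, one after another. Independently at each, with $s=k-l$ and with probability $\lambda\E g_s(a)$, replace $a_{kl}$ by a fresh sample of law $g_s\,d\mu/\E g_s(a)$. Let $\widetilde N_n$ be the final value of $N_n$.

The law of a visited entry has density $1+\lambda(g_s-\E g_s(a))$ with respect to $\mu$. For a centered $Z$ with $|Z|\le1$ we have $\E(1+Z)^5\le1+26\E Z^2$. So, at every stage, the density $\varrho$ of the current matrix with respect to the law of $L_n$ satisfies
\[
 \E\varrho^2\le e^{n\lambda^2\Sigma^2}=e^{1/16},\qquad\|\varrho\|_5\le e^{26/80}<2.
\]
In particular, the laws of $N_n$ and $\widetilde N_n$ are at total variation distance at most $1/4$.

Let $\Gamma$ be the sum of $\log|\alpha|$ over all inserted values $\alpha$. Then $\E\Gamma\sim\lambda n\Sigma^2=\Sigma\sqrt n/4$ and $\Var\Gamma\le\tau\E\Gamma$. Hence $\Gamma/\E\Gamma\to1$ in probability.

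Each insertion is independent of the current matrix. By Lemma \ref{lem-insert} and H\"older's inequality with exponents $5$ and $5/4$, the expected amount by which it falls short of raising $N_n$ by $\frac12\log|\alpha|$ is at most $2\epsilon\log|\alpha|$, given $\alpha$. Summing over the positions,
\[
 \E\big(\Gamma/2-(\widetilde N_n-N_n)\big)^+\le\E\Gamma/20.
\]
By the Markov inequality, this positive part exceeds $\E\Gamma/5$ with probability at most $1/4$. Therefore
\[
 \P\big(\widetilde N_n-N_n\ge\Sigma\sqrt n/20\big)\ge3/4-o(1).
\]
Let $\mathcal I_n\subset\mathbb R$ be any interval of length less than $\Sigma\sqrt n/20$. Then
\[
 2\P(N_n\in\mathcal I_n)-\frac54\le\P(N_n\in\mathcal I_n,\ \widetilde N_n\in\mathcal I_n)\le\frac14+o(1),
\]
so $\limsup\P(N_n\in\mathcal I_n)\le3/4$. Since $\Sigma$ can be made arbitrarily large, part (b) follows.\qed

\appendix
\section{Positivity of the variance}\label{app}
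We assume (M$_2$). The first step shows that $\sigma=0$ would force all possible matrices to have the same growth rate.

\begin{lemma}\label{lem-rigid}
There is a constant $C_0$ such that, for every $m$,
\[
 m\sigma^2\ge\E\Big[\big((|N_m-m\gamma|-C_0\sqrt m)^+\big)^2\Big].
\]
\end{lemma}
\begin{proof}
Split $[1,n]$ into consecutive intervals $I,D,J$ with $|D|=m$, where $I$ or $J$ may be empty. We claim that
\begin{equation}\label{eq-cond}
 \E\big(|\Delta(I\cup D,J)|\ \big|\ L_D\big)\le C\sqrt m.
\end{equation}
We may assume that $J\ne\emptyset$. Put $t=\min D-1$ and $\xi(\emptyset)=1$. The normalized row norms $\tilde u_l$ of $G_{I\cup D}$ are at most $1$ for $l\in D$. For $l\in I$, they are at most the normalized row norms $u_l$ of $G_I$. Thus $1+\sum_l\tilde u_le^{\beta(t-l)^+}\le m+\xi(I)$, and \eqref{eq-sandwich} gives
\[
 \Delta^+\le\log(m+\xi(I))+\log\eta(J)+\max_{k\in J,\,l\in I\cup D}\big(V_{kl}-\beta(k-\min J)-\beta(t-l)^+\big)^+.
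\]
The right side is independent of $L_D$. The maximum over $l\in I$ has mean at most $\sum_s(s+1)\phi_1(s)\le C$. The maximum over $l\in D$ has second moment at most $m\sum_s\phi_2(s)\le Cm$. This proves \eqref{eq-cond} for $\Delta^+$.

For $\Delta^-$, use \eqref{eq-low2}, the bound $\|T_q'(J)\|_2\le Cq$, and the independence of $L_J$ and $L_D$. For $y\ge1$ we get
\[
 \P\big(\Delta^->y+\log(m+\xi(I))+C\ \big|\ L_D\big)\le Ce^{-cq}+Cq^2/y^2.
\]
With $q=\lceil y^{1/8}\rceil$ the right side is integrable in $y$, and \eqref{eq-cond} follows.

The case $I=\emptyset$ of \eqref{eq-cond}, after reflection, gives the same bound for $\Delta(I,D)$. Now
\[
 N_n=N(I)+N(D)+N(J)+\Delta(I,D)+\Delta(I\cup D,J).
\]
Together with \eqref{eq-mean}, this yields
\[
 \big|\E(N_n\mid L_D)-\E N_n-(N(D)-m\gamma)\big|\le C_0\sqrt m.
\]
Take $\lfloor n/m\rfloor$ disjoint intervals $D$. The matrices $L_D$ are independent, so Bessel's inequality gives $\Var N_n\ge\sum_D\Var\E(N_n\mid L_D)$. Divide by $n$ and let $n\to\infty$.
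\end{proof}

Suppose that $\sigma=0$. Then $|N_m-m\gamma|\le C_0\sqrt m$ a.s. By continuity, this holds for every deterministic matrix whose $a_{ij}$ lie in the support of $\mu$ and whose $d_i$ are nonzero points of the support of $\nu$. We test this on Toeplitz matrices.

Fix $d_0\ne0$ in the support of $\nu$, and $\alpha\ne\alpha'$ such that $d_0\alpha$ and $d_0\alpha'$ are in the support of $\mu$. For any sequence $\alpha_s\in\{\alpha,\alpha'\}$, take $d_i=d_0$ and $a_{ij}=d_0\alpha_{i-j}$. The inverse matrix is Toeplitz, and its entries are the Taylor coefficients of $1/(d_0f)$, where
\[
 f(z)=1-\sum_{s\ge1}\alpha_sz^s,\qquad|z|<1.
\]
Since $N_m/m\to\gamma>0$, this Taylor series has radius of convergence $e^{-\gamma}<1$. In other words, every such $f$ has a zero in the unit disc, and the smallest modulus of a zero is $e^{-\gamma}$.

The constant sequence $\alpha$ gives $f_0(z)=(1-(1+\alpha)z)/(1-z)$. Its only zero $z_0=1/(1+\alpha)$ is simple, and $|z_0|=e^{-\gamma}$. Changing the $s$-th term gives $f_s(z)=f_0(z)-(\alpha'-\alpha)z^s$. Fix $\rho\in(|z_0|,1)$. By Rouch\'e's theorem, for large $s$ the function $f_s$ has exactly one zero $z_s$ in $\{|z|<\rho\}$, and $z_s\to z_0$. By the previous paragraph, $|z_s|=|z_0|$.

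From $f_0(z_s)=(\alpha'-\alpha)z_s^s$ we obtain $z_s-z_0=O(|z_0|^s)$. Hence $z_s^s\sim z_0^s$, and
\[
 \frac{z_s}{z_0}-1\sim\omega z_0^s,\qquad\omega=\frac{\alpha'-\alpha}{z_0f_0'(z_0)}\ne0.
\]
As $z_s/z_0$ tends to $1$ along the unit circle, the argument of $\omega z_0^s$ tends to $\pi/2$ modulo $\pi$. Comparing consecutive values of $s$ shows that $z_0$ is real, and then that $\omega$ is purely imaginary. In particular $\alpha$ is real. Exchanging the roles of $\alpha$ and $\alpha'$, we see that $\alpha'$ is real too. But then $\omega$ is real and nonzero, a contradiction. Hence $\sigma>0$.\qed

\end{document}
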